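\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
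\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title[Uniform Oppenheim over function fields]{A nearly optimal uniform Oppenheim theorem for generic forms over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, over a function field with a large field of constants, the values of a generic isotropic form approximate all targets simultaneously at nearly the rate allowed by the pigeonhole principle. For ternary quadratic forms this replaces the exponent $1/2$ in the theorems of Bourgain and of Ghosh and Kelmer by $1-O(1/\log q)$.
\end{abstract}

\maketitle

\section{Introduction}

By Margulis' solution of the Oppenheim conjecture \cite{Margulis}, an irrational indefinite ternary quadratic form $Q$ takes a dense set of values on $\Z^3$. The quantitative problem asks for which functions $N(T)$ and $\delta(T)$ one has
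\begin{equation}\label{e:uniform}
\sup_{|\xi|\leq N(T)}\ \min_{\|n\|\leq T}|Q(n)-\xi|\leq \delta(T)
\end{equation}
for all large $T$. For individual Diophantine forms a logarithmic rate was found by Lindenstrauss and Margulis \cite{LM}, and a small power of $T$ by Lindenstrauss, Mohammadi, Wang and Yang \cite{LMWY}. For bounded $N(T)$, Ghosh and Kelmer \cite{GK} proved \eqref{e:uniform} for almost every $Q$ with $\delta(T)=T^{-1/2+\epsilon}$. Bourgain \cite{Bourgain} had obtained the same rate for generic diagonal forms from the Lindel\"of hypothesis.

Since about $T$ of the values fall in a bounded interval, the rate one hopes for is $T^{-1+\epsilon}$. For a form of degree $D$ in $d$ variables the corresponding exponent is $d-D$. This exponent is known to be attained by generic forms when the target is chosen before the form \cite{GK15,GGN,AM}. Half of it is lost when all targets are treated at once \cite{GK,KY}: a second moment estimate shows that a given target is missed with probability $O(1/(\delta T^{d-D}))$, and there are $1/\delta$ targets to consider.

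The purpose of this paper is to recover the missing half when $\Z\subset\R$ is replaced by $\F_q[t]\subset K=\F_q((1/t))$, with $q$ large and fixed. We normalize $|t|=q$ and use the maximum norm on $K^d$. In this setting the Oppenheim conjecture is a theorem of Mohammadi \cite{Mohammadi}, and Han and Soffer Aranov \cite{HS} have counted the values of a generic quadratic form in a fixed bounded set.

\begin{thm}\label{t:ternary}
Let $q$ be odd and let $0<\eta<1-600/\log q$. Suppose that $N(T)/T^2\to0$. Then for almost every isotropic ternary quadratic form $Q$ over $K$, and all $T\geq T_0(Q)$,
$$\sup_{\substack{\xi\in K\\ |\xi|\leq N(T)}}\ \min_{\substack{n\in\F_q[t]^3\\ \|n\|\leq T}}|Q(n)-\xi|\leq T^{-\eta}.$$
\end{thm}

This comes from an asymptotic formula which holds in every degree, and which is uniform also in an inhomogeneous shift. Let $F_0$ be a nonsingular form over $K$ of degree $D$ in $d$ variables, where $2\leq D<d$ and $D$ is prime to $q$. Write $F^g(v)=F_0(vg)$ for $g\in\GL_d(K)$, give the ball $\{\|v\|<1\}\subset K^d$ volume one, and put
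\begin{equation}\label{e:exponents}
\omega=\frac{d-D}{2(d-1)(D-1)},\qquad \kappa=\frac{3d^3\log(3D)}{\log q}.
\end{equation}

\begin{thm}\label{t:main}
For almost every $g\in\GL_d(K)$ there is a constant $C>0$ with the following property. Let $T\geq1$ and $\delta\leq1$ be powers of $q$, let $\xi\in K$, and let
$$\Omega=\{v\in K^d:\ \|v\|\leq T,\ |F^g(v)-\xi|\leq\delta\}.$$
Then for every $\alpha\in K^d$,
$$\Big|\#\big(\Omega\cap(\F_q[t]^d+\alpha)\big)-\vol(\Omega)\Big|\leq C\,T^{\kappa}\,(1+\delta T^{d-D})^{1-\omega}.$$
\end{thm}

\begin{cor}\label{c:density}
Suppose that $F_0$ has a nontrivial zero in $K^d$, and let $0<\eta<d-D-\kappa/\omega$. For almost every $g$ there is $c>0$ such that for all large $T$,
$$\sup_{\|\alpha\|<1}\ \sup_{|\xi|\leq cT^D}\ \min_{\substack{n\in\F_q[t]^d\\ \|n\|\leq T}}|F^g(n+\alpha)-\xi|\leq T^{-\eta}.$$
\end{cor}

\begin{rem}
There are only $O(T^d)$ vectors $n$, so Corollary \ref{c:density} fails for every form if $\eta>d-D$. The exponent is thus optimal up to $O(1/\log q)$, and the range of targets is optimal up to a constant. The characteristic may be small, but $q$ must be very large, and we have not tried to improve the constants. We do not reach the exponent $d-D$ itself for any fixed $q$. The proof depends on Deligne's theory of weights and does not settle the corresponding problem over $\R$.
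\end{rem}

Our starting point is a second moment estimate, as in \cite{GK}, but we take no union over the targets. The solutions of the inequality are the $\F_q$-points of a variety which moves with $g$. We show that its cohomology in high degrees is locally constant on a large open set of $g$, and that \emph{this open set does not depend on $\xi$ or $\alpha$}. The second moment, computed over all extensions of $\F_q$, then bounds the error at every point of the open set.

The use of vanishing cycles in point counting goes back to Katz's appendix to \cite{Hooley}, and Sawin \cite{Sawin} combined it with Betti number bounds to treat short intervals in $\F_q[t]$ for large fixed $q$. Reading off weights from a second moment is also a known device; see \cite{KL}. The Hooley--Katz theorem itself gives nothing here, because our varieties are singular at infinity in bounded codimension. We deal with this by using the symmetries of the form, which for a quadratic form are those of the orthogonal group in Margulis' proof. Wherever the space of polynomials of bounded degree is transversal to these symmetries, the singularities do not change with $g$.

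\section{Setup}

\subsection{Space of forms}\label{s:forms}
Put $s=1/t$. The letter $r$ always denotes a power of $q$. Let $\fo_r=\F_r[[s]]$ and $\fo=\fo_q$. For a row vector $y$, let $\ord y$ be the least $s$-adic order of its entries, and call $y$ a \emph{unit vector} if $\ord y=0$. Let
$$\cG_r=I+s\Mat_d(\fo_r),\qquad \cG=\cG_q.$$
We write $\mu_r$ for the Haar probability measure on this group and $\E$ for the corresponding average. The group $\fo_r^d$ also carries its Haar probability measure.

Countably many cosets $\cG g_0$ cover $\GL_d(K)$. Replacing $F_0$ by $s^aF^{g_0}$ for a suitable $a\geq0$, we may therefore assume in proving Theorem \ref{t:main} that $F_0$ has coefficients in $\fo$ and that $g\in\cG$. From now on $O(1)$ denotes a quantity bounded in terms of $F_0$ alone. By the Nullstellensatz there is $c_0\geq 0$ such that $s^{c_0}$ times a power of each variable lies in the ideal of $\fo[y_1,\dots,y_d]$ generated by the partial derivatives of $F_0$. Hence, for every $r$ and every unit vector $y\in\fo_r^d$,
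\begin{equation}\label{e:nonsingular}
\ord\nabla F_0(y)\leq c_0.
\end{equation}
Note also that $\nabla F^g(y)=\nabla F_0(yg)g^{\top}$ and $y\cdot\nabla F^g(y)=DF^g(y)$.

\begin{lem}\label{l:density}
Let $y,y'\in\fo_r^d$ be unit vectors, let $j=\ord(y\wedge y')\leq\infty$, let $\zeta,\zeta'\in\fo_r$, and let $a,b\geq0$. Choose $g$ according to $\mu_r$.
\begin{enumerate}
\item The probability that $F^g(y)\equiv\zeta \bmod s^a$ is at most $r^{O(1)-a}$.
\item The probability that both $F^g(y)\equiv\zeta \bmod s^a$ and $F^g(y')\equiv\zeta'\bmod s^b$ is at most $r^{O(1)-a}\min\{1,r^{j-b}\}$.
\item The distribution of $\nabla F^g(y)$ on $\fo_r^d$ has density at most $r^{O(1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z_0\in\fo_r^d$ and $i\geq0$, and let $z$ be uniform in a residue class modulo $s$ on which $z_0+s^iz$ is a unit vector. We claim that
\begin{equation}\label{e:hensel}
\operatorname{Prob}\big(F_0(z_0+s^iz)\equiv\zeta\bmod s^b\big)\leq r^{2c_0+1+i-b}.
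\end{equation}
Fix $z$ modulo $s^{c_0+1}$. By \eqref{e:nonsingular}, some partial derivative of $F_0$ at $z_0+s^iz$ then has constant order $c\leq c_0$. Changing the corresponding coordinate of $z$ by $\varepsilon\in s^{c_0+1}\fo_r$ changes the value of $F_0$ by an element of order exactly $c+i+\ord\varepsilon$. Once the other coordinates are fixed, the congruence therefore determines this one modulo $s^{b-i-c}$. This proves \eqref{e:hensel}.

Choose $\gamma\in\GL_d(\fo_r)$ with first row $y$. If $j<\infty$, choose its second row $\gamma_2$ so that $y'=\beta y+s^j\gamma_2$ with $\beta\in\fo_r$. The rows $z_1,\dots,z_d$ of $\gamma g$ are independent, and each is uniform in a residue class modulo $s$. Since $F^g(y)=F_0(z_1)$ and $F^g(y')=F_0(\beta z_1+s^jz_2)$, applying \eqref{e:hensel} to $z_1$ and then to $z_2$ gives (1) and (2).

The vector $\nabla F^g(y)\gamma^\top$ has coordinates $\nabla F_0(z_1)\cdot z_i$. The first is $DF_0(z_1)$, which has density at most $r^{O(1)}$ by (1). Given $z_1$, the others are independent and uniform on balls of measure at least $r^{-c_0-1}$. This gives (3).
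\end{proof}

\subsection{Shrinking targets}\label{s:targets}
Fix integers $k\geq1$ and $R$ with
\begin{equation}\label{e:range}
Dk\leq R\leq d(k+1),\qquad\text{and put}\quad \Delta=d(k+1)-R.
\end{equation}
Taking coefficients of powers of $s$ as coordinates, we regard
$$M=(\F_q[s]/s^R)^d,\qquad V=\{x\in M:\deg_s x\leq k\},\qquad G=I+s\Mat_d(\F_q[s]/s^R)$$
as affine spaces over $\F_q$. Thus $G(\F_r)$ is the reduction of $\cG_r$ modulo $s^R$. For $\alpha\in s^{k+1}\fo^d$, $\zeta\in\fo$ and $g\in G$, define
$$X_g=\{x\in V: F^g(x+\alpha)\equiv\zeta\bmod s^R\},\qquad Y=\{y\in M:F_0(y)\equiv\zeta\bmod s^R\}.$$
Each is cut out by $R$ equations of degree at most $D$. Put
$$\cN_r(g)=\#X_g(\F_r),\qquad \cV_r=r^{d(k+1)-dR}\,\#Y(\F_r).$$

To connect this with Theorem \ref{t:main}, let $T=q^k$ and $\delta=q^{Dk-R}$. We may translate the shift by an element of $\F_q[t]^d$ so that it has norm less than one. The substitution $y=s^kv$, $\zeta=s^{Dk}\xi$ then takes the shift into $s^{k+1}\fo^d$. It identifies the count with $\cN_q(g)$ and $\vol(\Omega)$ with $\cV_q$, and we have $q^\Delta=q^d\delta T^{d-D}$. If $s^{Dk}\xi\notin\fo$, then $\Omega$ is empty.

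We will use two kinds of estimate. As above, $O(1)$ in an exponent depends only on $F_0$. The constant in $\ll$ may depend on everything except $r$. Such constants will disappear when $r\to\infty$. In particular, by the Lang--Weil theorem, a constructible set over $\F_q$ has dimension at most $m$ if and only if it has $\ll r^m$ points over every $\F_r$.

\subsection{The second moment}
We first bound the number of solutions of a bilinear congruence.

\begin{lem}\label{l:bilinear}
Let $e\geq2$, $a,b\geq0$ and $0\leq u\leq a+b+1$. The variety of pairs of nonzero vectors $x,\lambda\in\overline{\F}_q[s]^e$ with $\deg x\leq a$, $\deg\lambda\leq b$ and $x\cdot\lambda\equiv0\bmod s^u$ has dimension at most $e(a+b+2)-u$.
\end{lem}

\begin{proof}
By symmetry assume $a\leq b$. Suppose first that $u=a+b+1$, so that $x\cdot\lambda=0$. Write $x=fx'$, where $x'$ has coprime entries and degree $a'\leq a$. For given $a'$, these $x$ form a set of dimension $e(a'+1)+a-a'$. The vector $x'$ defines a surjection $\mathcal O^e\to\mathcal O(a')$ on $\PP^1$. Its kernel is $\bigoplus\mathcal O(-a_i)$ with $a_i\geq0$ and $\sum a_i=a'\leq b$. The solutions $\lambda$ thus form a space of dimension $(e-1)(b+1)-a'$. The two dimensions add up to
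$$e(a+b+2)-(a+b+1)-(e-2)(a-a'),$$
which proves this case.

For smaller $u$, pass to the product of the two projective spaces. Each of the $a+b+1-u$ missing equations is a section of the ample bundle $\mathcal O(1,1)$, so imposing it lowers the dimension by at most one. The general case follows.
\end{proof}

The next lemma takes the place of Rogers' formula in \cite{GK}.

\begin{lem}\label{l:variance}
We have $\cV_r\leq r^{\Delta+O(1)}$, $\E\,\cN_r\leq r^{\Delta+O(1)}$, and
$$\E(\cN_r-\cV_r)^2\ll r^{\Delta+O(1)}.$$
\end{lem}

\begin{proof}
For $y,y'\in\fo_r^d$ let $p(y)$ be the probability that $F^g(y)\equiv\zeta\bmod s^R$, and let $p(y,y')$ be the probability that this holds for both $y$ and $y'$. These functions are constant on $\cG_r$-orbits. Since each $g$ preserves the measure on $\fo_r^d$,
\begin{equation}\label{e:integrals}
r^{d(k+1)}\int p(y)\,dy=\cV_r,\qquad r^{2d(k+1)}\iint p(y,y')\,dy\,dy'=\cV_r^2.
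\end{equation}
The cells $x+s^{k+1}\fo_r^d$, with $x\in V(\F_r)$, partition $\fo_r^d$ into sets of measure $r^{-d(k+1)}$. If $x\neq0$, the orbit of $x+\alpha$ contains the cell of $x$. Hence $|\E\,\cN_r-\cV_r|\leq1$. Sorting $x$ by its order $i$ and using Lemma \ref{l:density}(1) gives
\begin{equation}\label{e:first}
\E\,\cN_r\leq1+\sum_{i=0}^k r^{d(k+1-i)}\,r^{O(1)-R+Di}\leq r^{\Delta+O(1)}.
\end{equation}
It now suffices to prove that
$$\sum_{x,x'\neq0}p(x+\alpha,x'+\alpha)-\cV_r^2$$
is bounded above by a quantity $\ll r^{\Delta+O(1)}$.

Write $x+\alpha=s^iy$ and $x'+\alpha=s^{i'}y'$ with unit vectors $y,y'$, and put $j=\ord(y\wedge y')$. By symmetry we discuss only $i\leq i'\leq k$.

Suppose that $i'+j\leq k$. Write $y'=\beta y+s^jz$, where $y,z$ are part of a basis. The element $I+sE$ of $\cG_r$ moves the pair $(x+\alpha,x'+\alpha)$ by
$$\big(s^{i+1}yE,\ s^{i'+1}\beta yE+s^{i'+j+1}zE\big),$$
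and $yE,zE$ can be prescribed freely. So the orbit of the pair contains the product of the two cells. By \eqref{e:integrals}, all pairs of this kind, in either order, together contribute at most $\cV_r^2$.

For the remaining pairs put $a=k-i$ and $b=k-i'$, so that $b\leq a$ and $b<j$. We group all $j\geq R$ together as $j=R$, and count the pairs with given $i,i',j$. The vectors $y$ and $y'$ lie in fixed cosets of the spaces of polynomial vectors of degree at most $a$ and $b$. After permuting coordinates, assume that $y_1$ is a unit. Then $y$ and $y_1'$ determine $y'$ modulo $s^j$, and hence determine $y'$. The number of pairs is therefore at most $r^{(d-2)(a+1)}$ times the number of solutions of
$$y_1y_2'-y_2y_1'\equiv0\bmod s^j.$$
A linear map has no more zeros on a coset of a subspace than on the subspace. Using this once for $(y_1',y_2')$ and once for $(y_1,y_2)$, we may replace both cosets by the subspaces. Lemma \ref{l:bilinear} with $e=2$ and $u=\min\{j,a+b+1\}$, together with the solutions in which one vector vanishes, shows that the number of pairs is
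$$\ll r^{da+O(1)}(r^{2b-j}+1).$$
By Lemma \ref{l:density}(2), each contributes at most $r^{O(1)-R+Di}\min\{1,r^{j-R+Di'}\}$. Their total contribution is thus
$$\ll r^{da+Di-R+O(1)}\big(r^{2b+Di'-R}+1\big)\ll r^{\Delta+O(1)},$$
because $da+Di\leq dk$ and $2b+Di'\leq Dk\leq R$. The number of triples $(i,i',j)$ does not depend on $r$, so the lemma follows.
\end{proof}

\subsection{Symmetries of the form}
Let $\cS$ be the affine space of alternating $d\times d$ matrices over $\F_q[s]/s^R$. For $S\in\cS$, the vector field $y\mapsto s\nabla F_0(y)S$ is tangent to the level sets of $F_0$. When $D=2$ it lies in the Lie algebra of the orthogonal group. In any degree it can be integrated as follows, by the argument of Tougeron's implicit function theorem \cite{Tougeron}.

\begin{lem}\label{l:symmetry}
There is a morphism $h:\cS\times M\to M$ such that, identically,
$$F_0(h(S,y))\equiv F_0(y)\bmod s^R,$$
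and $h(S,y)=y+s\nabla F_0(y)S$ up to terms of degree at least two in $S$.
\end{lem}

\begin{proof}
Write $F_0(y+z)=F_0(y)+z\cdot\nabla F_0(y)+zB(y,z)z^\top$, where $B$ is a matrix of polynomials over $\fo$. We look for $h=y+z$ with $z=s\nabla F_0(y)(S+\Theta)$. Since $S$ is alternating, $F_0(y+z)=F_0(y)$ holds as soon as the matrix $\Theta$ satisfies
$$\Theta=-s\,(S+\Theta)\,B(y,z)\,(S+\Theta)^\top.$$
Iterate the right-hand side, starting from $\Theta=0$. Because of the factor $s$, the iteration stabilizes modulo $s^R$. Each iterate is a polynomial in $(S,y)$ whose terms have degree at least two in $S$.
\end{proof}

Call $(g,y)\in G\times M$ \emph{transversal} if
\begin{equation}\label{e:transversal}
Vg+s\nabla F_0(yg)\,\cS=M.
\end{equation}
Since $g^\top\cS g=\cS$, this is the same as $V+s\nabla F^g(y)\cS=M$. It is an open condition, unchanged when $y$ is multiplied by a nonzero constant. Define the closed cone
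$$Z_g=\{x\in V:\ F^g(x)\equiv0\bmod s^R,\ (g,x)\text{ is not transversal}\}.$$
Neither $\alpha$ nor $\zeta$ appears in its definition.

Pair $M$ with itself by taking the coefficient of $s^{R-1}$ in the dot product. The annihilator of $V$ is $W=\{\lambda\in M:\deg_s\lambda\leq R-k-2\}$. Thus $x\in Z_g$ if and only if there is a nonzero $\lambda\in W$ with
\begin{equation}\label{e:tangent}
F^g(x)\equiv0\bmod s^R,\qquad \lambda\wedge\nabla F^g(x)\equiv0\bmod s^{R-1}.
\end{equation}

\begin{lem}\label{l:tangency}
The variety $\cZ=\{(g,x):x\in Z_g,\ x\neq0\}$ has dimension at most
$$\dim G+(1-2\omega)\Delta+O(1).$$
\end{lem}

\begin{proof}
Let $E_i$ be the average over $g\in G(\F_r)$ of the number of $x\in Z_g(\F_r)$ of order $i$. The first condition in \eqref{e:tangent} alone gives, as in \eqref{e:first},
\begin{equation}\label{e:E1}
E_i\leq r^{\Delta-(d-D)i+O(1)}.
\end{equation}

For a second bound we count pairs $(x,\lambda)$ satisfying \eqref{e:tangent}. The equations are linear in $\lambda$, so we may take $\lambda$ over $\F_r$. Write $x=s^ix'$ and $\lambda=s^j\lambda'$, where $x',\lambda'$ are unit vectors of degrees at most $a=k-i$ and $b=R-k-2-j$. Put
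$$\rho=\max\{0,\,R-1-(D-1)i-j\}\leq a+b+1,\qquad u=\min\{\rho,\,\ord(x'\cdot\lambda')\}.$$
In terms of $v=\nabla F^g(x')$, the conditions \eqref{e:tangent} read
$$x'\cdot v\equiv0\bmod s^{R-Di},\qquad v\in\fo_r\lambda'+s^\rho\fo_r^d.$$
The second condition defines a subgroup of measure $r^{-(d-1)\rho}$, which is mapped onto $s^u\fo_r$ by $v\mapsto x'\cdot v$. By Lemma \ref{l:density}(3), both conditions hold with probability at most $r^{O(1)-(d-1)\rho+u-R+Di}$. By Lemma \ref{l:bilinear}, there are $\ll r^{d(R-i-j)-u}$ pairs $(x',\lambda')$ with a given $u$. Moreover,
$$d(R-i-j)-(d-1)\rho-R+Di\leq Ai-j+d-1,\qquad\text{where } A=d(D-2)+1.$$
Summing over $j$ and $u$ gives
\begin{equation}\label{e:E2}
E_i\ll r^{Ai+O(1)}.
\end{equation}
Finally $A+d-D=(d-1)(D-1)$, so for every $i$,
$$\min\{Ai,\ \Delta-(d-D)i\}\leq\frac{A\Delta}{A+d-D}=(1-2\omega)\Delta.$$
The lemma follows from \eqref{e:E1} and \eqref{e:E2}.
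\end{proof}

\subsection{Vanishing cycles and weights}\label{s:weights}
Fix a prime $\ell\nmid q$ and an isomorphism $\Ql\cong\mathbb C$, and let $\Lambda$ denote any of the rings $\Z/\ell^a$. In addition to the trace formula and proper base change, we use the following results.

\begin{enumerate}
\item[(a)] If $f$ is a morphism of varieties over $\F_q$, then $R^if_!\Ql$ is mixed of weights at most $i$. If $\cF$ is pure of weight $w$, then $H^i_c(\cF)$ has weights at most $w+i$. The irreducible constituents of a mixed lisse sheaf on a smooth variety are pure \cite[3.3.1, 3.4.1]{Deligne}.
\item[(b)] If a closed subscheme of $\A^a$ is defined by $b$ equations of degree at most $D$, then the sum of its compactly supported Betti numbers is at most $3(D+3)^{a+b}$ \cite[Theorem 12]{Katz}.
\item[(c)] For varieties $U,Y$ over a field, the projection $U\times Y\to U$ is universally locally acyclic relative to any constructible $\Lambda$-sheaf pulled back from $Y$ \cite[Th.\ finitude, 2.16]{SGA}. Universal local acyclicity is local for the smooth topology on the source.
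\item[(d)] If a constructible $\Lambda$-sheaf on the generic fiber of a scheme of finite type over a strictly henselian trait has support of dimension at most $m$, then its $b$-th nearby cycle sheaf has support of dimension at most $m-b$ \cite[4.4.2]{BBD}.
\end{enumerate}

The next two lemmas are versions of standard arguments; compare Katz's appendix to \cite{Hooley}, and \cite{KL}. In both, $U$ is a smooth geometrically connected variety over $\F_q$.

\begin{lem}\label{l:lisse}
Let $\pi:\cX\to U$ be proper, let $\iota:\cX^\circ\to\cX$ be an open immersion, and put $f=\pi\iota$. Let $0\leq\sigma\leq m$. Suppose that the generic fiber of $f$ has dimension at most $m$. Suppose also that $\pi$ is universally locally acyclic relative to $\iota_!\Lambda$, for every $\Lambda$, outside a closed set whose fibers have dimension at most $\sigma$. Then $R^if_!\Ql$ is lisse for $i>m+\sigma+1$.
\end{lem}

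\begin{proof}
Pull back to a strictly henselian trait whose generic point maps to the generic point of $U$ and whose closed point maps to any given point. The vanishing cycle sheaves $\Phi^b$ of $\iota_!\Lambda$ are supported in dimension at most $\sigma$. They are also supported in dimension at most $m-b$. For $b\geq1$ this is (d), and for $b\leq0$ it follows from $\sigma\leq m$. Hence the group $H^a(\Phi^b)$ on the special fiber vanishes unless
$$a\leq2\min\{\sigma,m-b\}\leq\sigma+m-b.$$
The vanishing cycle complex therefore has no hypercohomology above degree $m+\sigma$. By the long exact sequence, the specialization map of $R^if_!\Lambda=R^i\pi_*\iota_!\Lambda$ is bijective for $i>m+\sigma+1$. A constructible sheaf with bijective specialization maps is locally constant. Passing to the limit over $\Lambda$ proves the lemma.
\end{proof}

\begin{lem}\label{l:weights}
Let $\cE=\sum_j n_j[\cF_j]$ be a finite sum, where the $\cF_j$ are distinct irreducible pure lisse $\Ql$-sheaves on $U$ and the $n_j$ are nonzero integers. If
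$$\sum_{g\in U(\F_r)}|\tr(\mathrm{Frob}_g,\cE)|^2\ll r^{\dim U+w}$$
for all $r$, then every $\cF_j$ has weight at most $w$.
\end{lem}

\begin{proof}
Suppose that the largest weight is $w'>w$. The terms of smaller weight have trace $o(r^{w'/2})$. Discarding them, we find that
\begin{equation}\label{e:orthogonality}
\sum_{i,j}n_in_j\,r^{-\dim U}\sum_{g\in U(\F_r)}\tr(\mathrm{Frob}_g,\cF_i\otimes\cF_j^\vee)\longrightarrow0
\end{equation}
as $r=q^e\to\infty$, where $i,j$ run over the terms of weight $w'$. By the trace formula and (a), the normalized inner sum is, up to $o(1)$, the trace of $\mathrm{Frob}^e$ on the geometric coinvariants of $\cF_i\otimes\cF_j^\vee$. The eigenvalues have absolute value one, so the Ces\`aro mean of this trace over $e$ is the multiplicity of the eigenvalue $1$. Since $\cF_i\otimes\cF_j^\vee$ is semisimple, Schur's lemma shows that this multiplicity is $1$ if $i=j$ and $0$ otherwise. The Ces\`aro mean of the left side of \eqref{e:orthogonality} is thus $\sum n_j^2>0$, a contradiction.
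\end{proof}

\section{Proofs}

We deduce the theorems from an estimate at a single scale, in which one exceptional set serves for all targets and all shifts.

\begin{prop}\label{p:scale}
For $k\geq1$ and $R$ as in \eqref{e:range}, there is a set $\cC_{k,R}\subseteq\cG$ with $\mu_q(\cC_{k,R})\leq2^{-k}$ such that for all $g\in\cG\setminus\cC_{k,R}$, all $\alpha\in s^{k+1}\fo^d$ and all $\zeta\in\fo$,
$$|\cN_q(g)-\cV_q|\leq(3D)^{3d^3k}\,q^{(1-\omega)\Delta+O(1)}.$$
\end{prop}

\begin{proof}
By Lemma \ref{l:tangency}, we have $\dim\cZ\leq\dim G+\sigma_0$ for some $\sigma_0=(1-2\omega)\Delta+O(1)$ with $\sigma_0\geq0$. Put
$$\nu=2d^3(k+1),\qquad u=\frac{\nu\log(3D)}{\log q},\qquad\sigma=\lfloor\sigma_0+u\rfloor,$$
and let
$$U=\{g\in G:\dim Z_g\leq\sigma\}.$$
The projectivized cones $\PP(Z_g)$ form a proper family, so $U$ is Zariski open. Let $\cC_{k,R}$ be the set of $g\in\cG$ whose reduction is not in $U$.

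\smallskip
\emph{The measure of the exceptional set.}
We may assume $\sigma<\dim V$, since otherwise $U=G$. As $x\neq0$ on $\cZ$, a general linear subspace $L\subseteq V$ of codimension $\sigma$, defined over $\overline\F_q$, satisfies
$$\dim\big(\cZ\cap(G\times L)\big)\leq\dim G+\sigma_0-\sigma.$$
Let $P$ be the projection of this intersection to $G$. Its nonempty fibers are punctured cones, so
$$\dim P\leq\dim G+\sigma_0-\sigma-1\leq\dim G-u.$$
If $g\notin U$, then the cone $Z_g$ meets $L$ away from the origin, and so $g\in P$.

The set $P$ is the projection of the open part $\{x\neq0,\ \lambda\neq0\}$ of the subvariety of $G\times L\times W$ defined by \eqref{e:tangent}. These equations have degree at most $2D$, in at most $(d^2+d)R\leq\nu$ variables. By the B\'ezout inequality \cite{Heintz}, the degrees of the irreducible components of this subvariety add up to at most $(2D)^\nu$. Linear projections do not increase degree, so the same bound holds for the closure of $P$. An irreducible affine variety over $\overline\F_q$ of dimension $a$ and degree $b$ contains at most $bq^a$ points with coordinates in $\F_q$. Therefore
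$$\mu_q(\cC_{k,R})\leq(2D)^\nu q^{-u}=(2/3)^\nu\leq2^{-k}.$$
In particular $U$ is not empty.

\smallskip
\emph{Local acyclicity.}
Now fix any $\alpha$ and $\zeta$. Compactify the family $(X_g)_{g\in U}$ by
$$\cX=\big\{(g,[x:x_0])\in U\times\PP(V\oplus\A^1):\ F^g(x+x_0\alpha)\equiv x_0^D\zeta\bmod s^R\big\}.$$
Let $\pi:\cX\to U$ be the projection and let $\iota$ be the inclusion of $\cX^\circ=\{x_0\neq0\}$. The fibers of $f=\pi\iota$ are the $X_g$.

Let $\Sigma\subseteq\cX$ be the closed set where $(g,x+x_0\alpha)$ is not transversal. Its fiber $\Sigma_g$ meets the hyperplane $x_0=0$ in $\PP(Z_g)$, which has dimension at most $\sigma-1$. Hence $\dim\Sigma_g\leq\sigma$, whatever $\alpha$ and $\zeta$ may be.

We claim that $\pi$ is universally locally acyclic relative to $\iota_!\Lambda$ outside $\Sigma$. Let $V^*=(V\oplus\A^1)\setminus\{0\}$, let $\widetilde\cX\subseteq U\times V^*$ be the punctured cone over $\cX$, and put
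$$\widetilde Y=\{(y,x_0)\in M\times\A^1:F_0(y)\equiv x_0^D\zeta\bmod s^R\}.$$
With $h$ as in Lemma \ref{l:symmetry}, define
$$\psi:\cS\times U\times V^*\to U\times M\times\A^1,\qquad
\psi(S,g,x,x_0)=\big(g,\ h(S,(x+x_0\alpha)g),\ x_0\big).$$
Since $h$ preserves $F_0$, we have $\psi^{-1}(U\times\widetilde Y)=\cS\times\widetilde\cX$ as schemes. At $S=0$, the image of the differential of the middle component with respect to $(S,x)$ is the left side of \eqref{e:transversal}, with $y=x+x_0\alpha$. So $\psi$ is smooth at $(0,g,x,x_0)$ whenever $(g,[x:x_0])\in\cX\setminus\Sigma$. Near such a point, both arrows in
$$\cX\longleftarrow\cS\times\widetilde\cX\longrightarrow U\times\widetilde Y$$
are smooth morphisms over $U$. The open sets $\{x_0\neq0\}$ on the two sides have the same preimage. The claim now follows from (c).

\smallskip
\emph{The pointwise bound.}
By Lemma \ref{l:variance}, $\cX^\circ$ has at most $r^{\dim G+\Delta+O(1)}$ points over $\F_r$. The generic fiber of $f$ therefore has dimension at most $\Delta+O(1)$. Choose an integer $m=\Delta+u+O(1)$ which is at least this dimension, at least $\sigma$, and large enough that $\E(\cN_r-\cV_r)^2\ll r^m$. Put
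$$w=m+\sigma+1=2(1-\omega)\Delta+2u+O(1).$$
By Lemma \ref{l:lisse}, the sheaves $R^if_!\Ql$ are lisse on $U$ for $i>w$. Consider the virtual lisse sheaf
$$\cE=\sum_{i>w}(-1)^i[R^if_!\Ql]-\sum_i(-1)^i\big[H^i_c(Y_{\overline\F_q},\Ql)(dR-d(k+1))\big].$$
The Tate twists in the second sum are regarded as geometrically constant sheaves on $U$, and the trace of that sum over $\F_r$ is $\cV_r$.

By (b), the compactly supported Betti numbers of each $X_g$, and those of $Y$, add up to at most
$$B=3(D+3)^{(d+1)R}\leq3(3D)^{d^3(k+1)}.$$
The trace formula and (a) give, for all $r$ and all $g\in U(\F_r)$,
\begin{equation}\label{e:trace}
\big|\cN_r(g)-\cV_r-\tr(\mathrm{Frob}_g,\cE)\big|\leq Br^{w/2}.
\end{equation}
Together with the second moment bound, this shows that
$$\sum_{g\in U(\F_r)}|\tr(\mathrm{Frob}_g,\cE)|^2\ll r^{\dim U+w}.$$
Decompose $\cE$ into irreducible constituents, which are pure by (a), and collect equal terms. By Lemma \ref{l:weights}, all constituents that remain have weight at most $w$. Their ranks, counted with the absolute values of their multiplicities, add up to at most $2B$. Hence $|\tr(\mathrm{Frob}_g,\cE)|\leq2Bq^{w/2}$ at every $g\in U(\F_q)$. Using \eqref{e:trace} with $r=q$, we obtain
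$$|\cN_q(g)-\cV_q|\leq3Bq^{w/2}=3B\,(3D)^{\nu}\,q^{(1-\omega)\Delta+O(1)},$$
which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
As in Section \ref{s:forms}, assume that $F_0$ has coefficients in $\fo$ and that $g\in\cG$. For each $k$ there are at most $d(k+1)$ values of $R$ in \eqref{e:range}, and $\sum_k d(k+1)2^{-k}$ converges. By the Borel--Cantelli lemma, almost every $g$ lies in no $\cC_{k,R}$ once $k\geq k_0(g)$. Fix such a $g$, and write $T=q^k$ and $\delta=q^{Dk-R}$. Since $\delta\leq1$, we have $R\geq Dk$.

The count and the volume are both at most $q^dT^d$, so the scales $k<k_0(g)$ can be absorbed in $C$. Let $k\geq k_0(g)$. If $R\leq d(k+1)$, the theorem follows from Proposition \ref{p:scale} and Section \ref{s:targets}, because
$$(3D)^{3d^3k}=T^\kappa,\qquad q^\Delta=q^d\delta T^{d-D}.$$
If $R>d(k+1)$, then the count and the volume are at most their values for $R=d(k+1)$. There $\Delta=0$, so the volume is at most $q^{O(1)}$ by Lemma \ref{l:variance}, and the count is at most $q^{O(1)}T^\kappa$ by Proposition \ref{p:scale}.
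\end{proof}

\begin{proof}[Proof of Corollary \ref{c:density}]
Let $g$ be as in Theorem \ref{t:main}. The form $F^g$ has a zero of norm one, and some partial derivative, say the first, does not vanish there. Near this zero, $y\mapsto(F^g(y),y_2,\dots,y_d)$ is an analytic change of coordinates whose Jacobian has constant absolute value. After rescaling by $T$, we find $c,c'>0$ such that
$$\vol(\Omega)\geq c'\delta T^{d-D}$$
whenever $|\xi|\leq cT^D$, $\delta\leq1$, and $T$ is a large power of $q$.

Choose $\eta'$ with $\eta<\eta'<d-D-\kappa/\omega$, and let $\delta$ be the largest power of $q$ not exceeding $T^{-\eta'}$. Then $T^\kappa(\delta T^{d-D})^{-\omega}\to0$. For large $T$ the error in Theorem \ref{t:main} is thus smaller than $\vol(\Omega)$, uniformly in $\xi$ and $\alpha$. So $\Omega$ contains a point $n+\alpha$, and $\|n\|\leq T$ if $\|\alpha\|<1$. For general $T$, round down to a power of $q$, replace $c$ by $cq^{-D}$, and use $\eta'>\eta$.
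\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ternary}]
Since $q$ is odd, the nondegenerate ternary quadratic forms over $K$ make up finitely many open $\GL_3(K)$-orbits, and the orbit maps are submersions. A statement that holds for almost every $g$ in each isotropic orbit therefore holds for almost every isotropic form. For $d=3$ and $D=2$ we have $\omega=1/4$ and
$$\frac\kappa\omega=\frac{324\log6}{\log q}<\frac{600}{\log q}.$$
The theorem is now Corollary \ref{c:density} with $\alpha=0$.
\end{proof}

\begin{thebibliography}{LMWY23}

\bibitem[AM18]{AM}
J.~S. Athreya and G.~A. Margulis, \emph{Values of random polynomials at integer points}, J. Mod. Dyn. \textbf{12} (2018), 9--16.

\bibitem[BBD82]{BBD}
A.~A. Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Bou16]{Bourgain}
J.~Bourgain, \emph{A quantitative Oppenheim theorem for generic diagonal quadratic forms}, Israel J. Math. \textbf{215} (2016), 503--512.

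\bibitem[Del77]{SGA}
P.~Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture Notes in Math. \textbf{569}, Springer, 1977.

\bibitem[Del80]{Deligne}
P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[GGN20]{GGN}
A.~Ghosh, A.~Gorodnik and A.~Nevo, \emph{Optimal density for values of generic polynomial maps}, Amer. J. Math. \textbf{142} (2020), 1945--1979.

\bibitem[GK17]{GK15}
A.~Ghosh and D.~Kelmer, \emph{Shrinking targets for semisimple groups}, Bull. Lond. Math. Soc. \textbf{49} (2017), 235--245.

\bibitem[GK18]{GK}
A.~Ghosh and D.~Kelmer, \emph{A quantitative Oppenheim theorem for generic ternary quadratic forms}, J. Mod. Dyn. \textbf{12} (2018), 1--8.

\bibitem[HS26]{HS}
J.~Han and N.~Soffer Aranov, \emph{Quantitative Oppenheim conjecture for random quadratic forms and optimal variance bounds in function fields}, arXiv:2606.16699.

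\bibitem[Hei83]{Heintz}
J.~Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

\bibitem[Hoo91]{Hooley}
C.~Hooley, \emph{On the number of points on a complete intersection over a finite field}, with an appendix by N.~M. Katz, J. Number Theory \textbf{38} (1991), 338--358.

\bibitem[Kat01]{Katz}
N.~M. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. \textbf{7} (2001), 29--44.

\bibitem[KL85]{KL}
N.~M. Katz and G.~Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES \textbf{62} (1985).

\bibitem[KY20]{KY}
D.~Kelmer and S.~Yu, \emph{Values of random polynomials in shrinking targets}, Trans. Amer. Math. Soc. \textbf{373} (2020), 8677--8695.

\bibitem[LM14]{LM}
E.~Lindenstrauss and G.~Margulis, \emph{Effective estimates on indefinite ternary forms}, Israel J. Math. \textbf{203} (2014), 445--499.

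\bibitem[LMWY23]{LMWY}
E.~Lindenstrauss, A.~Mohammadi, Z.~Wang and L.~Yang, \emph{An effective version of the Oppenheim conjecture with a polynomial error rate}, arXiv:2305.18271.

\bibitem[Mar89]{Margulis}
G.~A. Margulis, \emph{Discrete subgroups and ergodic theory}, in Number theory, trace formulas and discrete groups (Oslo, 1987), Academic Press, 1989, 377--398.

\bibitem[Moh11]{Mohammadi}
A.~Mohammadi, \emph{Unipotent flows and isotropic quadratic forms in positive characteristic}, Int. Math. Res. Not. (2011).

\bibitem[Saw21]{Sawin}
W.~Sawin, \emph{Square-root cancellation for sums of factorization functions over short intervals in function fields}, Duke Math. J. \textbf{170} (2021), 997--1026.

\bibitem[Tou72]{Tougeron}
J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\end{thebibliography}

\end{document}
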